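\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Tc}{\mathsf{T}^{\mathsf{CL}}}
\newcommand{\pth}{\mathsf{path}}
\newcommand{\wmu}{\widehat{\mu}}
\newcommand{\LL}{\mathcal{L}^{(2)}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ecorr}{\mathtt{E}^{\mathrm{corr}}(\eps)}
\newcommand{\Estrong}{\mathtt{E}^{\mathrm{strong}}}

\title{A Short Proof that the Chow-Liu Tree\\ Makes Accurate Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bresler and Karzand. For a zero-field Ising model on a tree with $p$ nodes and interactions at most $\beta$, the Chow-Liu algorithm learns every pairwise marginal to within total variation $\eta$ from $O(\max\{\eta^{-2},e^{2\beta}\}\log p)$ samples, even when the tree it returns is wrong. We take the pair of nodes with the largest error and cut the learned path between them at one edge. This shows that the error is at most half of itself plus a sampling term. Errors along paths of the true tree are controlled by Jensen's inequality and Hoeffding's lemma. We also prove the accompanying $\Omega(\eta^{-2}\log p)$ lower bound, correcting a factor of two in its statement.
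\end{abstract}

\section{Introduction}

A Markov random field describes a joint distribution by a graph whose edges record direct interactions. When the graph is a tree, conditional probabilities are easy to compute, and the maximum likelihood model is found by a spanning tree computation, the Chow-Liu algorithm~\cite{CL}. Often the fitted model is wanted only for predicting one variable from a few others. What matters then is the accuracy of its low-order marginals, and the tree itself need not be correct.

Bresler and Karzand~\cite{BK} measured this accuracy by the small-set total variation
\[
\LL(P,Q)=\max_{|\mathcal S|=2} d_{\mathrm{TV}}(P_{\mathcal S},Q_{\mathcal S}),
\]
where $P_{\mathcal S}$ is the marginal of $P$ on the set of nodes $\mathcal S$. Their setting is the Ising model without external field on a tree $\T$ with $p\ge2$ nodes,
\begin{equation}\label{e:Ising}
P(x)\propto\exp\Big(\sum_{(i,j)\in\T}\theta_{ij}x_ix_j\Big),\qquad x\in\{-1,+1\}^p .
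\end{equation}
For $0\le\alpha\le\beta<\infty$, let $\PP(\alpha,\beta)$ be the set of these models, over all trees, with $\alpha\le|\theta_{ij}|\le\beta$ on every edge. The learner sees $n$ i.i.d.\ samples from $P$. The \emph{Chow-Liu model} is the Ising model on the maximum likelihood tree whose edge correlations equal the empirical ones. We prove the following form of their main theorem.

\begin{theorem}\label{t:main}
Let $\eta>0$ and $0<\delta<1$.
\begin{enumerate}
\item[(a)] If $P\in\PP(0,\beta)$ and $n\ge192\max\{\eta^{-2},e^{2\beta}\}\log(p/\delta)$, then the Chow-Liu model $Q$ satisfies $\LL(P,Q)\le\eta$ with probability at least $1-\delta$.
\item[(b)] Conversely, let $p\ge3$, $\tanh\alpha+2\eta\le\min\{\tanh\beta,1/2\}$ and $n\le\frac1{3000}\eta^{-2}\log p$. Then every estimator incurs, with probability greater than half,
\begin{enumerate}
\item[(i)] loss greater than $\eta$ under some $P\in\PP(0,\beta)$, unless $\tanh\beta=2\eta$;
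\item[(ii)] loss at least $\eta/2$ under some $P\in\PP(\alpha,\beta)$, and loss greater than $\eta$ under some $P\in\PP(\alpha,\beta)$ if $\tanh\alpha+4\eta<\tanh\beta$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (a) is the guarantee of \cite[Theorem~1.1]{BK}, with an explicit constant. Part (b) differs from the converse printed there, because that statement is off by a factor of two. It asserts loss greater than $\eta$ on $\PP(\alpha,\beta)$ given a gap of $2\eta$ between $\tanh\alpha$ and $\tanh\beta$ (see also \cite[Theorem~3.4]{BK}). The construction behind it separates correlations by $2\eta$, which forces a loss of only $\eta/2$. Section~\ref{s:sharp} gives a counterexample to the printed statement and shows that each condition we have added is needed.

\subsection{Related work}

The proof in \cite{BK} splits the loss into a parameter error and a graph error. The parameter error is bounded by dividing paths into segments. This rests on a concentration bound for products of empirical correlations, proved by a truncated martingale recursion with Bennett-type estimates \cite[Appendix~E]{BK}. The graph error is bounded by induction on path length. This rests on an exchange lemma for two spanning trees, proved by a fixed point argument \cite[Appendix~F]{BK}.

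Our proof needs none of these steps. One inequality for the worst pair of nodes replaces the splitting, the segments and the induction. The classical bottleneck property of maximum spanning trees~\cite{Hu} replaces the exchange lemma. The concentration bound follows in a few lines from Hoeffding's device of writing a $U$-statistic as an average of i.i.d.\ means \cite[Section~5]{Hoeffding}.

Several ideas are retained from \cite{BK}: the high-probability events, the damping of errors by weak edges, the comparison of a true edge with a learned edge that crosses it, and the family of models in the lower bound. Lemma~\ref{l:detour} is a form of a calculation in their Section~6.2. Lemma~\ref{l:strong} uses their sum and difference statistics, with a Chernoff bound in place of Bernstein's inequality. Everything we use from \cite{BK} is proved here.

Nikolakakis, Kalogerias and Sarwate~\cite{NKS} extended the method of \cite{BK} to noisy samples, using a supermartingale inequality for the errors along paths. Boix-Adser\`a, Bresler and Koehler~\cite{BBK} removed the dependence on $\beta$ with a different algorithm, which combines the Chow-Liu tree with tree metric reconstruction. Their analysis also exploits damping by weak edges, but their guarantee is not for the Chow-Liu model.

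Error exponents for exact recovery of the tree were found by Tan et al.~\cite{TATW}. For homogeneous Ising trees, Tandon, Tan and Zhu~\cite{TTZ} gave a closed form, which is the exponent that appears in our proof of Lemma~\ref{l:strong}. Daskalakis and Pan~\cite{DP} analyzed the Chow-Liu algorithm in total variation on all $p$ variables, a loss that requires a number of samples at least linear in $p$.

\subsection{Outline of paper}

Section~\ref{s:prelim} collects the basic facts on tree models. Section~\ref{s:results} states the upper and lower bounds and deduces Theorem~\ref{t:main}. Section~\ref{s:example} works through three nodes. Section~\ref{s:outline} reduces the upper bound to a deterministic proposition and two tail bounds. The proposition and the lower bound are proved in Section~\ref{s:proof}, and the tail bounds in Section~\ref{s:events}.

\section{Preliminaries}\label{s:prelim}

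\subsection{Notation}

We identify a tree with its set of edges and write $\pth_\T(u,v)$ for the set of edges on the path from $u$ to $v$. Deleting an edge $f$ from $\T$ leaves two sets of nodes, which we call the \emph{sides} of $f$. For any nodes $u,v$, put
\[
Y_{uv}=X_uX_v,\qquad \mu_{uv}=\E_P Y_{uv},\qquad \wmu_{uv}=\frac1n\sum_{l=1}^n Y^{(l)}_{uv},
\]
where the superscript $l$ indexes the samples. For a pair $e=(u,v)$ we also write $Y_e$, $\mu_e$ and $\wmu_e$. Empty products equal $1$.

\subsection{Tree models}

The map $x\mapsto\big(x_1,(x_ix_j)_{(i,j)\in\T}\big)$ is a bijection of $\{-1,+1\}^p$, and it turns \eqref{e:Ising} into a product measure. Thus $X_1$ is uniform, and $X_1$ and the variables $Y_e$, $e\in\T$, are independent, with
\begin{equation}\label{e:edge}
P(Y_e=y)=\frac{e^{\theta_ey}}{2\cosh\theta_e}=\frac{1+\mu_ey}{2},\qquad \mu_e=\tanh\theta_e .
\end{equation}
We may therefore specify a model by its edge correlations, allowing the values $\pm1$ in fitted models. Since $Y_{uv}$ is the product of the $Y_e$ along the path from $u$ to $v$,
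\begin{equation}\label{e:product}
\mu_{uv}=\prod_{e\in\pth_\T(u,v)}\mu_e .
\end{equation}

\subsection{Tree structure learning}

By \eqref{e:edge}, a tree model with edge correlations $\rho_e$ has average log-likelihood
\[
-p\log2+\sum_e\Big[\tfrac{1+\wmu_e}{2}\log(1+\rho_e)+\tfrac{1-\wmu_e}{2}\log(1-\rho_e)\Big].
\]
Each summand is maximized at $\rho_e=\wmu_e$, and its maximum is a strictly increasing function of $|\wmu_e|$. The Chow-Liu tree $\Tc$ is therefore a maximum weight spanning tree for the weights $|\wmu_e|$. Ties may be broken arbitrarily. The Chow-Liu model $Q$ has correlations
\begin{equation}\label{e:nu}
\nu_{uv}=\E_QX_uX_v=\prod_{e\in\pth_{\Tc}(u,v)}\wmu_e .
\end{equation}
We need one standard property of $\Tc$.

\begin{lemma}[Bottleneck property]\label{l:bottle}
Every $g\in\pth_{\Tc}(u,v)$ satisfies $|\wmu_g|\ge\min_{e\in\pth_\T(u,v)}|\wmu_e|$.
\end{lemma}

\begin{proof}
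Deleting $g$ from $\Tc$ separates $u$ from $v$, so some $e\in\pth_\T(u,v)$ joins the two components. Replacing $g$ by $e$ gives a spanning tree, so $|\wmu_e|\le|\wmu_g|$ by maximality.
\end{proof}

\section{Learning trees to make predictions}\label{s:results}

\subsection{Small set total variation}

The loss $\LL$ inherits the triangle inequality from total variation. A zero-field model is invariant under $x\mapsto-x$, so $P(x_u,x_v)=(1+\mu_{uv}x_ux_v)/4$ for $u\ne v$. Hence, for zero-field models $P$ and $P'$ with correlations $\mu$ and $\mu'$,
\begin{equation}\label{e:loss}
\LL(P,P')=\tfrac12\max_{u,v}|\mu_{uv}-\mu'_{uv}| .
\end{equation}

\subsection{Main result}

\begin{theorem}[Loss of the Chow-Liu model]\label{t:upper}
For every $P\in\PP(0,\beta)$ and $\eta>0$,
\[
\Prob\big[\LL(P,Q)>\eta\big]\le p^3\exp\Big(-\frac n{64}\min\{\eta^2,e^{-2\beta}\}\Big).
\]
\end{theorem}

\begin{theorem}[Necessary samples]\label{t:lower}
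Let $p\ge3$, let $r\ne s$ lie in $(-1,1)$, and suppose that
\begin{equation}\label{e:few}
n\,\frac{(s-r)^2}{1-r^2}\le\frac{\log p}{36}.
\end{equation}
For every estimator $\Psi$ there is a model $P$ of the form \eqref{e:Ising}, with all edge correlations in $\{r,s\}$, under which $\LL(P,\Psi)\ge|s-r|/4$ with probability greater than half.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In (a), Theorem~\ref{t:upper} bounds the failure probability by $p^3(\delta/p)^3\le\delta$.

In (b), we have $\eta\le1/4$, $\tanh\alpha\le1/2$ and $\tanh\beta\ge2\eta$. Apply Theorem~\ref{t:lower} with
\[
\text{(i)}\quad s=-r=\min\{\tanh\beta,3\eta\},\qquad\qquad
\text{(ii)}\quad r=\tanh\alpha,\quad s=\min\{\tanh\beta,r+5\eta\}.
\]
In both cases $|s-r|\le6\eta$ and $|r|\le3/4$. Thus $(s-r)^2/(1-r^2)\le83\eta^2$, and \eqref{e:few} holds. In case (i), $s-r>4\eta$ unless $\tanh\beta=2\eta$. In case (ii), $s-r\ge2\eta$, and $s-r>4\eta$ if $\tanh\alpha+4\eta<\tanh\beta$.
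\end{proof}

\section{Illustrative example}\label{s:example}

The three-node chain $1-2-3$, considered in \cite[Section~4.1]{BK}, shows why a wrong edge does little harm. Suppose that the algorithm keeps $(2,3)$ but selects $g=(1,3)$ in place of $f=(1,2)$. The learned path from $1$ to $2$ then makes a detour through $3$. Apart from sampling error, it assigns to this pair the correlation $\mu_{13}\mu_{32}=\mu_{12}\mu_{23}^2$. The cost of the detour is
\[
|\mu_{12}|(1-\mu_{23}^2)\le2|\mu_{12}|(1-|\mu_{23}|)=2(|\mu_f|-|\mu_g|).
\]
Since $g$ was preferred to $f$, the right side is no more than a constant times the sampling error. The same bound holds for a detour in any tree (Lemma~\ref{l:detour}), and our proof has to examine only one detour.

\section{Outline of proof}\label{s:outline}

Call an edge $f\in\T$ \emph{strong} if $|\mu_f|\ge1/4$, and let $\Estrong$ be the event that every strong edge belongs to $\Tc$. Let $\Ecorr$ be the event that, for all $u\ne v$,
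\[
|\wmu_{uv}-\mu_{uv}|\le\eps\qquad\text{and}\qquad\Big|\prod_{e\in\pth_\T(u,v)}\wmu_e-\mu_{uv}\Big|\le\eps .
\]

\begin{proposition}\label{p:det}
On $\Ecorr\cap\Estrong$ we have $\max_{u,v}|\nu_{uv}-\mu_{uv}|\le10\eps$.
\end{proposition}

\begin{lemma}\label{l:corr}
The event $\Ecorr$ fails with probability at most $2p(p-1)\exp(-n\eps^2/2)$.
\end{lemma}

\begin{lemma}\label{l:strong}
The event $\Estrong$ fails with probability at most $p(p-1)^2\exp(-ne^{-2\beta}/64)$.
\end{lemma}

Theorem~\ref{t:upper} follows from these three statements and \eqref{e:loss} on taking $\eps=\eta/5$, since $2p(p-1)+p(p-1)^2<p^3$.

To prove the proposition we look at the pair $u,v$ with the largest error. If every edge of their true path is strong, that path has been learned correctly. Otherwise, the learned path must cross the weakest edge of the true path, and the crossing edge is also weak. We cut the learned path there. The errors of the two remaining pieces are each multiplied by at most $1/4$, so together they contribute at most half of the largest error.

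\section{Proof of main result}\label{s:proof}

\subsection{Loss of the Chow-Liu model (proof of Proposition~\ref{p:det})}

\begin{lemma}[Cost of a detour]\label{l:detour}
If $u,a$ lie on one side of an edge $f\in\T$ and $b,v$ lie on the other, then
\[
|\mu_{ua}\mu_{ab}\mu_{bv}-\mu_{uv}|\le2(|\mu_f|-|\mu_{ab}|).
\]
\end{lemma}

\begin{proof}
The paths in $\T$ from $u$ to $a$, from $a$ to $b$ and from $b$ to $v$ form a walk. The edges that it uses an odd number of times are those of $\pth_\T(u,v)$. The first and third paths lie on opposite sides of $f$, so they are disjoint and avoid $f$. Hence no edge is used three times, and the set $R$ of edges used twice lies in $\pth_\T(a,b)\setminus\{f\}$. Put $\rho=\prod_{e\in R}|\mu_e|\le1$. By \eqref{e:product},
\[
\mu_{ua}\mu_{ab}\mu_{bv}=\mu_{uv}\rho^2,\qquad|\mu_{ab}|\le|\mu_f|\rho,\qquad|\mu_{uv}|\le|\mu_f| .
\]
The quantity to be bounded is thus $|\mu_{uv}|(1-\rho^2)\le2|\mu_f|(1-\rho)\le2(|\mu_f|-|\mu_{ab}|)$.
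\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:det}]
Let $\Delta=\max_{i,j}|\nu_{ij}-\mu_{ij}|$, and choose $u\ne v$ attaining the maximum. Let $f$ be an edge of $\pth_\T(u,v)$ with the smallest $|\mu_f|$.

If $f$ is strong, then so is every edge of $\pth_\T(u,v)$. On $\Estrong$ this path is therefore also the path from $u$ to $v$ in $\Tc$, and $\Ecorr$ gives $\Delta\le\eps$.

Suppose now that $|\mu_f|<1/4$. Walk from $u$ to $v$ in $\Tc$, and let $g=(a,b)$ be the first step that goes from $u$'s side of $f$ to $v$'s side. (Possibly $g=f$.) Since $f\in\pth_\T(a,b)$, we have $|\mu_g|\le|\mu_f|<1/4$. On the other hand, $\Ecorr$, Lemma~\ref{l:bottle} and the choice of $f$ give
\[
|\mu_g|\ge|\wmu_g|-\eps\ge\min_{e\in\pth_\T(u,v)}|\wmu_e|-\eps\ge|\mu_f|-2\eps .
\]
By Lemma~\ref{l:detour}, it follows that $|\mu_{ua}\mu_g\mu_{bv}-\mu_{uv}|\le4\eps$. Finally, $\nu_{uv}=\nu_{ua}\wmu_g\nu_{bv}$ by \eqref{e:nu}, and all correlations lie in $[-1,1]$. Therefore
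\begin{align*}
\Delta&\le|\wmu_g-\mu_g|+|\mu_g|\,|\nu_{ua}\nu_{bv}-\mu_{ua}\mu_{bv}|+|\mu_{ua}\mu_g\mu_{bv}-\mu_{uv}|\\
&\le\eps+\tfrac14\cdot2\Delta+4\eps ,
\end{align*}
which rearranges to $\Delta\le10\eps$.
\end{proof}

\subsection{Necessary samples (proof of Theorem~\ref{t:lower})}

We use a standard second moment bound for multiple testing; see \cite[Chapter~2]{Tsybakov} for arguments of this kind. Fix a tree and number its edges $1,\dots,p-1$. Let $P_0$ have correlation $r$ on every edge, and obtain $P_j$ from $P_0$ by changing the correlation on edge $j$ to $s$. By \eqref{e:loss}, any two of these $p$ models are at distance at least $|s-r|/2$. The events
\[
A_j=\big\{\LL(P_j,\Psi)<|s-r|/4\big\},\qquad 0\le j\le p-1,
\]
are therefore disjoint.

Let $\Prob_j$ be the joint law under $P_j$ of the samples and any randomness used by $\Psi$, and let $\Lambda_j=d\Prob_j/d\Prob_0$. Then $\Lambda_0=1$, and \eqref{e:edge} gives $\Lambda_j=\prod_l(1+sY_j^{(l)})/(1+rY_j^{(l)})$ for $j\ge1$. By \eqref{e:few} and the concavity of $t\mapsto t^{1/36}$, for $j\ge1$,
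\[
\E_0(\Lambda_j-1)^2=\Big(1+\frac{(s-r)^2}{1-r^2}\Big)^n-1\le p^{1/36}-1<\frac p{36}.
\]
Two applications of the Cauchy-Schwarz inequality, together with $\sum_j\Prob_0(A_j)\le1$, give
\[
\sum_j\Prob_j(A_j)\le1+\sum_j\E_0\big[(\Lambda_j-1)\mathbf 1_{A_j}\big]
\le1+\Big(\sum_j\E_0(\Lambda_j-1)^2\Big)^{1/2}<1+\frac p6\le\frac p2 .
\]
Hence $\Prob_j(A_j)<1/2$ for some $j$. \qed

\subsection{The conditions in the converse}\label{s:sharp}

The following examples are not used in the proofs. They show that the three conditions added in Theorem~\ref{t:main}(b) cannot be dropped, whatever the numerical constant in the bound on $n$.

\paragraph{A gap greater than $4\eta$.}
Let $\eta\le1/16$, $\tanh\alpha=1/4$ and $1/4+2\eta\le\tanh\beta\le1/4+4\eta$. Every edge is strong and $e^{2\beta}\le3$. By Lemma~\ref{l:strong}, and Lemma~\ref{l:corr} with $\eps=1/5$, the tree and the signs of its edges are recovered with probability at least $2/3$ from $O(\log p)$ samples, independently of $\eta$. Give each edge its estimated sign and the magnitude $1/4+2\eta$. Each edge correlation is then correct to within $2\eta$, and all magnitudes are at most $1/2$. On a path of $k$ edges the error is at most $2\eta\,k\,2^{1-k}\le2\eta$, so the loss is at most $\eta$. As $\eta\to0$, this contradicts the converse as printed in \cite{BK}.

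\paragraph{The case $\tanh\beta=2\eta$.}
Here every correlation between distinct nodes has magnitude at most $2\eta$. The uniform distribution has loss at most $\eta$ without any samples.

\paragraph{The case $p=2$.}
Let $\tanh\beta\le3\eta$. Draw one sample and report the correlation $\eta X_1X_2$. The loss is always at most $\eta$ if $|\mu_{12}|\le\eta$. Otherwise it is at most $\eta$ whenever the reported sign is correct, which has probability $(1+|\mu_{12}|)/2>1/2$.

\section{Control of events $\mathtt{E}^{\mathrm{corr}}$ and $\mathtt{E}^{\mathrm{strong}}$}\label{s:events}

We use Hoeffding's lemma~\cite{Hoeffding}: if $Z$ takes values in $[-1,1]$, then $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2/2}$ for all real $\lambda$.

\begin{proof}[Proof of Lemma~\ref{l:corr}]
Fix $u\ne v$, let $\pi=\pth_\T(u,v)$, and read sample indices modulo $n$. For a vector of shifts $t=(t_e)_{e\in\pi}\in\mathbb Z_n^{\pi}$, put
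\[
M_t=\frac1n\sum_{l=1}^n\prod_{e\in\pi}Y_e^{(l+t_e)} .
\]
The variables $Y_e^{(l)}$, for $e\in\pi$ and $1\le l\le n$, are independent, and the law of each depends only on $e$. Hence every $M_t$ has the same law as $M_0=\wmu_{uv}$. The average of $M_t$ over all $t$ is $\prod_{e\in\pi}\wmu_e$. By Jensen's inequality and Hoeffding's lemma,
\[
\E\exp\Big(\lambda\Big(\prod_{e\in\pi}\wmu_e-\mu_{uv}\Big)\Big)\le\E\exp\big(\lambda(\wmu_{uv}-\mu_{uv})\big)\le e^{\lambda^2/(2n)} .
\]
Markov's inequality with $\lambda=\pm n\eps$ shows that each of the two conditions in $\Ecorr$ fails for $u,v$ with probability at most $2e^{-n\eps^2/2}$. Summing over the $\binom p2$ pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:strong}]
Suppose that a strong edge $f=(u,v)$ is missing from $\Tc$. Some edge $g\in\pth_{\Tc}(u,v)$ has its endpoints on opposite sides of $f$. Then $g\ne f$, and $|\wmu_g|\ge|\wmu_f|$ by Lemma~\ref{l:bottle}. There are at most $(p-1)\binom p2$ choices of a strong edge $f$ and a pair $g\ne f$ with endpoints on opposite sides of it. It therefore suffices to show, for each fixed choice, that
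\[
\Prob\big[|\wmu_g|\ge|\wmu_f|\big]\le2\exp(-ne^{-2\beta}/64).
\]

Write $Y_g=Y_fW$, where $W$ is the product of the $Y_e$ over the other edges of the path in $\T$ between the endpoints of $g$. This product is nonempty and independent of $Y_f$. Thus $|\E W|\le\tanh\beta$, and for $w=\pm1$,
\[
q_w:=P(W=w)\ge\tfrac12(1-\tanh\beta)\ge\tfrac12e^{-2\beta}.
\]
Put $S_w=\sum_lY_f^{(l)}\mathbf 1\{W^{(l)}=w\}$. Then $n\wmu_f=S_{+1}+S_{-1}$ and $n\wmu_g=S_{+1}-S_{-1}$. If $\theta_fS_{+1}$ and $\theta_fS_{-1}$ are both positive, the two sums have the same sign, and so $|\wmu_f|>|\wmu_g|$.

By \eqref{e:edge} and $|\mu_f|\ge1/4$, we have $\E e^{-\theta_fY_f}=1/\cosh\theta_f=(1-\mu_f^2)^{1/2}\le1-1/32$. Hence, for $w=\pm1$,
\[
\Prob[\theta_fS_w\le0]\le\E e^{-\theta_fS_w}=\Big(1-q_w+q_w\sqrt{1-\mu_f^2}\Big)^n\le e^{-nq_w/32}\le\exp(-ne^{-2\beta}/64).
\]
Adding the bounds for the two values of $w$ completes the proof.
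\end{proof}

\section*{Discussion}

The two terms in the sample size have separate sources in this proof. The term $\eta^{-2}$ comes from Lemma~\ref{l:corr}, which holds for all interaction strengths and all path lengths. The term $e^{2\beta}$ comes only from recovering the edges with correlation at least $1/4$ in magnitude. Proposition~\ref{p:det} is deterministic, so it applies to any estimates of the correlations, with values in $[-1,1]$, for which the two events can be verified.

\end{document}
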